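# Edge modes with a finite lifetime in non-equilibrium steady states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joining two one-dimensional gases at different temperatures or densities produces a steady state whose filling function jumps at one rapidity. This jump was predicted to cause edge singularities in the dynamic structure factor, as a Fermi point does. We show that interactions give the edge modes a finite lifetime, which moves the singularities off the real frequency axis. For quantum hard rods we prove that the structure factor is analytic in frequency at all momenta outside a discrete set, and that at small momentum it converges to two rounded steps of explicit shape. For the Lieb-Liniger gas at any repulsion, a form factor summation, which we have not made rigorous, gives the same line shape. It also gives closed equations for complex thresholds and exponents at finite momentum, which replace the exponent conjectured by De Nardis and Panfil. The power-law spatial correlations survive.

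*Introduction.* A sharp Fermi surface makes the response of a many-body system non-analytic at the threshold for creating a particle-hole pair. The effect was first understood for X-ray absorption in metals [2]. In one dimension it is a generic property of gapless ground states, described by the non-linear Luttinger liquid [3]. Near a threshold $\omega_\pm(k)$ the dynamic structure factor (DSF) behaves as

$$S(k,\omega)\propto|\omega-\omega_\pm(k)|^{-\mu_\pm(k)},\tag{1}$$

with exponents fixed by the phase shifts at the Fermi points. Temperature smears these points and removes the singularities.

De Nardis and Panfil [1] proposed to restore them out of equilibrium. When two thermal gases with fillings $\vartheta_L$ and $\vartheta_R$ are joined, generalized hydrodynamics [4] gives at the junction a non-equilibrium steady state (NESS) with filling

$$\vartheta(\lambda)=\Theta(\lambda-\lambda_0)\,\vartheta_L(\lambda)+\Theta(\lambda_0-\lambda)\,\vartheta_R(\lambda).\tag{2}$$

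Here $\Theta$ is the step function and $\lambda_0$ is the rapidity at which the velocity $v(\lambda)$ changes sign. From the single particle-hole form factor of the Lieb-Liniger gas they obtained, at small $k$, the power laws (1) at $\omega_\pm=\pm k^2/2m_0$, and a $1/x^2$ decay of spatial correlations. For arbitrary $k$ they conjectured

$$\mu=1-\big(1+\Delta\vartheta\,F(\lambda_0)\big)^2,\tag{3}$$

where $F$ is the back-flow and $\Delta\vartheta=\vartheta_L(\lambda_0)-\vartheta_R(\lambda_0)$.

Unlike a ground state, however, the NESS has finite entropy. For an impurity or a Luttinger liquid coupled to biased leads, the noise of partially filled modes is known to dephase the edge and make its exponents complex [5,6]. In integrable gases the same noise makes quasi-particles diffuse [7], and it appears in the low-density and strong-coupling expansions of correlation functions [8,9]. A diffusive rate $D_0k^2$ is of the same order as the thresholds $\omega_\pm$, so it cannot be neglected even at small $k$. To our knowledge its effect on the edges of the NESS has not been determined.

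In this letter we determine it for two interacting gases. For quantum hard rods, Gamayun and Panfil expressed the DSF of any state through a Fredholm determinant [10], and Gamayun recovered the Euler-scale correlations from it [11]. Starting from that expression we prove two theorems. For the Lieb-Liniger gas we sum the form factors at finite momentum and coupling, under assumptions stated in the Supplemental Material (SM). That part is a derivation and not a proof.

*Dynamical correlations of the NESS.* We set $\hbar=2m=1$. The scattering phase is $\theta(\lambda)=2\arctan(\lambda/c)$ for the Lieb-Liniger gas and $\theta(\lambda)=-a\lambda$ for rods of length $a$. With $K=\theta'$, the dressing of a function is

$$f^{\rm dr}(\lambda)=f(\lambda)+\int\frac{d\lambda'}{2\pi}K(\lambda-\lambda')\vartheta(\lambda')f^{\rm dr}(\lambda').\tag{4}$$

We write $k'=1^{\rm dr}$, $k'v=(2\lambda)^{\rm dr}$ and $k_0'=k'(\lambda_0)$. The dressing of $K(\cdot-\lambda')$ is $K^{\rm dr}(\cdot,\lambda')$. As in [1], the NESS is the Bethe macrostate with filling (2). Both reservoirs have positive temperature. The DSF is $S(k,\omega)=\int dt\,e^{i\omega t}S(k,t)$, with $S(k,t)=\int dx\,e^{-ikx}\langle\hat\rho(x,t)\hat\rho(0,0)\rangle$.

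The edge is characterized by the effective mass and the diffusion constant [7] of a quasi-particle at $\lambda_0$,

$$m_0=\frac{k_0'}{v'(\lambda_0)},\qquad D_0=\int\frac{d\lambda}{4\pi}\,k'|v|\,\vartheta(1-\vartheta)\left[\frac{K^{\rm dr}(\lambda,\lambda_0)}{k_0'}\right]^2 .\tag{5}$$

The product $\gamma=2m_0D_0$ is dimensionless. Let $(\vartheta_p,\vartheta_h)=(\vartheta_L(\lambda_0),\vartheta_R(\lambda_0))$ for $k>0$, with the two values exchanged for $k<0$.

**Theorem 1.** *In the NESS of hard rods, as $\epsilon\to0^+$,*

$$\epsilon\,S(\epsilon\kappa,\epsilon^2w)\longrightarrow\frac{m_0k_0'^2}{|\kappa|}\,\Phi\!\left(\frac{2m_0w}{\kappa^2}\right)\tag{6}$$

*when integrated against any continuous function of $(\kappa,w)$ with compact support in $\kappa\neq0$. The line shape is*

$$\Phi(u)=\vartheta_h(1-\vartheta_h)+(\vartheta_p-\vartheta_h)\big[(1-\vartheta_p)\Theta_\gamma(u-1)-\vartheta_h\Theta_\gamma(u+1)\big],\tag{7}$$

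*where $\Theta_\gamma(u)=\frac12+\frac1\pi\arctan(u/\gamma)$.*

A single particle-hole pair gives (7) with $\gamma=0$, that is, sharp steps at $\omega_\pm$. The rounding comes from collisions with the thermal quasi-particles. They displace the pair by a random distance of variance $2D_0|t|$, which multiplies $S(k,t)$ by $e^{-D_0k^2|t|}$.

The relative width $\gamma$ does not vanish as $k\to0$. The counting used in [1], in which every additional pair costs a power of $k$, therefore fails at $\omega\sim k^2$. The power law found there has an exponent of order $k$. Once cut off at $|\omega-\omega_\pm|\sim D_0k^2$, it changes the DSF by a factor that tends to one.

We find below that (6) and (7) also describe the Lieb-Liniger gas. At large $c$,

$$\gamma\simeq\frac{2}{\pi c^2}\int d\lambda\,|\lambda-\lambda_0|\,\vartheta(1-\vartheta),$$

so the rounding is invisible at first order in $1/c$.

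*Spatial correlations.* For $t\ne0$ the line shape corresponds to

$$S(k,t)\simeq\frac{m_0k_0'^2\Delta\vartheta}{2\pi i\,k\,t}\,e^{-D_0k^2|t|}\left[(1-\vartheta_p)e^{-i\omega_+t}-\vartheta_he^{-i\omega_-t}\right].\tag{8}$$

The part odd in $k$ describes the step that $\vartheta(1-\vartheta)$ produces at the Euler scale [12], rounded over a distance of order $\sqrt{|t|}$. The even part is

$$\frac{m_0(k_0'\Delta\vartheta)^2}{2\pi|k|\,t}\,\sin\!\left(\frac{k^2t}{2m_0}\right)e^{-D_0k^2|t|}.\tag{9}$$

Its cusp at $k=0$ is $(k_0'\Delta\vartheta)^2|k|/4\pi$, independent of $t$ and $D_0$. In real space (9) therefore has the tail $-(k_0'\Delta\vartheta)^2/4\pi^2x^2$, which is the static amplitude of [1]. The tail holds for $|x|\gg\sqrt{|t|}$. At $x=0$ the same term equals $m_0(k_0'\Delta\vartheta)^2\arctan(1/\gamma)/4\pi^2|t|$. Theorem 1 concerns $k\ne0$, so it does not fix the $x$-independent background to which these terms are added.

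*Beyond small $k$.* For hard rods the edge singularities can be excluded at finite momentum as well.

**Theorem 2.** *In the NESS of hard rods, let $k\notin(2\pi/a)\mathbb Z$ and*

$$\Gamma(k)=2\sin^2\!\left(\frac{ak}2\right)\min_{\xi\in\mathbb R}\int\frac{d\lambda}{2\pi}\,|\xi-2\lambda|\,\vartheta(1-\vartheta)>0.\tag{10}$$

*For every $\Gamma'<\Gamma(k)$ there is a constant $C$ such that $|S(k,t)|\le Ce^{-\Gamma'|t|}$. Hence $S(k,\omega)$ is analytic in the strip $|{\rm Im}\,\omega|<\Gamma(k)$.*

At the excluded momenta $k\neq0$ the density couples only to the underlying free fermions, and the DSF has finite jumps. A discontinuous filling is thus not sufficient for edge singularities in an interacting gas.

The singularities reappear at complex frequency. Consider either model, with one member of the particle-hole pair at $\lambda_0$ and the other at $\lambda_*$. The upper sign below refers to a particle at $\lambda_*$ and the lower sign to a hole. The excitation gives a phase $\phi(\lambda)$ to the other quasi-particles. Summing over their soft rearrangements produces the complex shift functions

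$$\eta=\frac{\sigma}{2\pi i}\log\left[1+\vartheta\,(e^{i\sigma\phi}-1)\right],\qquad \eta_\pm=\eta\pm\big[\Theta(\lambda-\lambda_0)-\Theta(\lambda-\lambda_*)\big],\tag{11}$$

where $\sigma=+1$ to the left of $\lambda_*$ and $\sigma=-1$ to its right. The unknowns $\phi$, $\lambda_*$ and the threshold $\Omega_\pm$ satisfy

$$\phi(\lambda)=\int d\lambda'\,K(\lambda-\lambda')\eta_\pm(\lambda'),\qquad k=\int d\lambda\,\eta_\pm,\qquad\Omega_\pm=\int d\lambda\,2\lambda\,\eta_\pm .\tag{12}$$

The contour passes through $\lambda_0$ and through the complex point $\lambda_*$. The solution is continued from $k=0$ for as long as the argument of the logarithm does not vanish. Equations of this type are known for the decay of thermal correlations [13].

Each edge contributes $t^{\mu_\pm-1}e^{-i\Omega_\pm t}$ to $S(k,t)$ at large $t>0$. Equivalently, the continued DSF has a branch point $(\omega-\Omega_\pm)^{-\mu_\pm}$, with

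$$\mu_\pm=1-(1\pm\delta_0)^2\pm\delta_*-\tfrac12\delta_*^2 .\tag{13}$$

Here $\delta_0$ and $\delta_*$ are the jumps of $\eta$ at $\lambda_0$ and $\lambda_*$,

$$\delta_0=\frac{\sigma}{2\pi i}\log\frac{1+\vartheta_L(e^{i\sigma\phi}-1)}{1+\vartheta_R(e^{i\sigma\phi}-1)}\bigg|_{\lambda_0},\qquad \delta_*=\frac{i}{2\pi}\log\left[1-4\vartheta(1-\vartheta)\sin^2\frac\phi2\right]\bigg|_{\lambda_*}.\tag{14}$$

Equations (11)–(14) replace the conjecture (3). The latter is what remains, up to the sign of $F$, if $\eta$ is linearized in $\phi$. Three limits test the result.

(i) If $\vartheta$ takes only the values 0 and 1, then $\eta=\vartheta\phi/2\pi$, the threshold is real and $\delta_*=0$. Subtracting the squared jump at the second Fermi point gives the ground-state exponents [3]. In particular $\mu_+\simeq2k/\pi c$ at large $c$, which confirms our sign.

(ii) To first order in $\vartheta$, ${\rm Im}\,\Omega_\pm=-\frac2\pi\int d\lambda\,|\lambda-\lambda_*|\,\vartheta\sin^2(\phi/2)$. This is the damping found at low density in [8].

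(iii) At small $k$ and any coupling,

$$\Omega_\pm=\pm\frac{k^2}{2m_0}-iD_0k^2+O(k^3),\qquad\mu_\pm=O(k).\tag{15}$$

This gives (8) for both models, in agreement with Theorem 1 for hard rods.

*Conclusions.* The jump of the NESS filling has different effects in space and in frequency. The $1/x^2$ correlations are governed by $k\to0$, where the edge modes do not decay, and they survive. The thresholds at $k\ne0$ acquire a width, which at small momentum is a fixed fraction of their energy. Bragg spectroscopy of the NESS should therefore see two rounded steps, whose width measures the diffusion constant of a quasi-particle at rest. A rigorous treatment of the Lieb-Liniger gas, and a proof of (13) for either model, remain open.

# Supplemental Material

## I. Hard rods and their dynamical structure factor

For hard rods $\vartheta_{L,R}$ are Fermi-Dirac functions. Define

$$n_0=\int\frac{d\lambda}{2\pi}\vartheta,\qquad j_0=\int\frac{d\lambda}{2\pi}2\lambda\vartheta,\qquad \mathcal N(y,t)=\int\frac{d\lambda}{2\pi}\,\vartheta(1-\vartheta)\,|y-2\lambda t| .$$

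The function $\mathcal N$ is a norm on the $(y,t)$ plane. Solving (4) gives

$$k'=\frac1{1+an_0},\quad 2\lambda_0=aj_0k',\quad k'v=2(\lambda-\lambda_0),\quad 2m_0=k'^2,\quad D_0=\frac{a^2}2\mathcal N(2\lambda_0,1).$$

The substitution $x_j=y_j+aj$ maps the rods to free fermions. The Fourier mode of the density becomes $\sum_je^{-iky_j-i\beta j}$, with $\beta=ak$. We use the exact result of [10], Eqs. (11)–(13) there, complex conjugated to match our convention and with a diagonal similarity applied to the kernel:

$$S(k,t)=\frac{k'k^2}{4\sin^2(\beta/2)}\int dy\,e^{-iky}\tau(y,t),\qquad\tau=\det(1+M),\qquad M=\sqrt\vartheta\,V\sqrt\vartheta .\tag{S1}$$

The operators act on $L^2(\mathbb R,d\lambda/2\pi)$, and

$$\begin{aligned}V(\lambda,\lambda')&=4\sin\tfrac{\phi(\lambda)}2\sin\tfrac{\phi(\lambda')}2\;e^{-ig(\lambda)}\,\frac{E(\lambda)-E(\lambda')}{\lambda-\lambda'},\\ E(\lambda)&={\rm P}\!\!\int\frac{d\nu}{2\pi}\frac{e^{ig(\nu)}}{\nu-\lambda}+\frac12e^{ig(\lambda)}\cot\frac{\phi(\lambda)}2,\end{aligned}\tag{S2}$$

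with $\phi\equiv-\beta$ and $g=y\lambda-t\lambda^2$. For $t\ne0$ the kernel $V$ is smooth with polynomially bounded derivatives, and $\vartheta$ has Gaussian tails. Hence $M$ is trace class.

Let $P_0$ be the orthogonal projector on the negative half-line in position space, with kernel $i/(\lambda-\lambda'+i0)$. Define

$$P=e^{-ig}P_0e^{ig},\quad D=P-P_0,\quad z_\pm=e^{\pm i\beta}-1,\quad W=1+z_+P_0,\quad\tilde W=1+z_-P .$$

Note that $z_+z_-=-z_+-z_-=4\sin^2(\beta/2)$. We write $|1\rangle$ for the constant function, $|e\rangle$ for $e^{-ig}$, and $s=g'(\lambda)=y-2\lambda t$. A Fresnel integration gives

$$P_0e=e\,\mathcal F,\qquad P1=1-\bar{\mathcal F},\qquad\mathcal F=\tfrac12\Big[1-{\rm Erf}\frac{s}{2\sqrt{-it}}\Big],\qquad|\mathcal F-\Theta(-s)|\le\frac{C}{1+|s|/\sqrt{|t|}} .\tag{S3}$$

Using $[\lambda,P_0]=i|1\rangle\langle1|$ and $[\lambda,P]=i|e\rangle\langle e|$ to compute the kernel of $\tilde WW$, one finds

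$$V=\tilde WW-1=z_-DW=-z_+\tilde WD .\tag{S4}$$

For real $\beta$ the operators $W$ and $\tilde W$ are unitary.

The kernel of $D$ is $D(\lambda,\lambda+u)=i(1-e^{i(us-u^2t)})/u$. Since $|e^{-iu^2t}-1|\le\min(2,u^2|t|)$,

$$J\equiv{\rm P}\!\!\int\frac{du}{2\pi}\,\frac{1-e^{i(us-u^2t)}}{u^2}=\frac{|s|}2+O(|t|^{1/2}).$$

This one integral gives both

$$\int\frac{d\lambda'}{2\pi}|D(\lambda,\lambda')|^2=2{\rm Re}J=|s|+O(|t|^{1/2}),\qquad(DP_0)(\lambda,\lambda)=\frac s2-J .\tag{S5}$$

## II. The determinant at small momentum

In this section $\beta$ is complex and $|\beta|$ is below a small constant. We set $\ell=1+|y|+|t|$ and

$$R=\log\tau+i\beta(n_0y-j_0t).$$

Primes on $R$ denote $y$-derivatives, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

**Lemma 1.** $R=-\frac12\beta^2\mathcal N(y,t)+O(|\beta|^2\ell^{1/2}+|\beta|^3\ell)$.

*Proof.* By (S4) and (S5), $\|M\|\le C|\beta|$ and $\|M\|_2^2\le C|\beta|^2\ell$. Hence $R$ is analytic in $\beta$, and

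$$\log\tau={\rm tr}M-\tfrac12{\rm tr}M^2+O(|\beta|^3\ell).$$

The diagonal of $V=z_-D+z_+z_-DP_0$ gives

$${\rm tr}M=\int\frac{d\lambda}{2\pi}\,\vartheta\left[-is\sin\beta-2|s|\sin^2\frac\beta2\right]+O(|\beta|^2|t|^{1/2}).$$

Next, ${\rm tr}M^2=-\beta^2\|\sqrt\vartheta D\sqrt\vartheta\|_2^2+O(|\beta|^3\ell)$. By symmetry of $|D|^2$ and (S5),

$$\|\sqrt\vartheta D\sqrt\vartheta\|_2^2=\int\frac{d\lambda}{2\pi}\vartheta^2|s|+O(|t|^{1/2})-\frac12\iint\frac{d\lambda\,d\lambda'}{4\pi^2}\,[\vartheta(\lambda)-\vartheta(\lambda')]^2|D|^2 .$$

For $|u|\le1$ we have $\int d\lambda\,(1+\lambda^2)[\vartheta(\lambda+u)-\vartheta(\lambda)]^2\le C|u|$. With $u=\lambda'-\lambda$, use $|D|\le|y|+|t||\lambda+\lambda'|$ for $|u|<1/\ell$ and $|D|\le2/|u|$ otherwise. The double integral is then $O(1+\log\ell)$. Collecting terms proves the lemma. ∎

The free Green's functions are

$$G_1=\int\frac{d\lambda}{2\pi}\vartheta e^{-ig},\qquad G_2=\int\frac{d\lambda}{2\pi}(1-\vartheta)e^{ig}.$$

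Since $\vartheta$ has bounded variation, van der Corput's lemma gives $|G_1|\le C(1+|t|)^{-1/2}$ and $|G_2|\le C|t|^{-1/2}$.

**Lemma 2.** *There is a bounded function $r(t)$, vanishing as $|t|\to\infty$, such that for $t\ne0$ and uniformly in $y$,*

$$R'=O(|\beta|^2),\qquad-R''=z_+z_-B_1B_2,\qquad B_j=G_j+O\big(|\beta|r(t)+|\beta|^2\big).$$

*Proof.* Let $Q=\sqrt\vartheta(1+M)^{-1}\sqrt\vartheta$. Up to a remainder of the form $\sqrt\vartheta\,O(|\beta|^2)\sqrt\vartheta$ in operator norm, $Q=\vartheta+i\beta\,\vartheta D\vartheta$. By (S3), the functions $1$, $e$, $P_0e$ and $P1$ are uniformly bounded. After multiplication by $\sqrt\vartheta$ they therefore have uniformly bounded $L^2$ norms.

Since $\partial_yP=|e\rangle\langle e|$,

$$\partial_y\log\tau=z_-\langle e|WQ|e\rangle=-i\beta n_0+O(|\beta|^2),$$

which is the first claim.

Now move the endpoint of $P_0$ from $0$ to $y'$. The determinant depends only on $y-y'$, and $\partial_{y'}P_0=|1\rangle\langle1|$ at $y'=0$. Differentiating once more gives $-R''=\partial_y\partial_{y'}\log\tau=z_+z_-B_1B_2$, with

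$$B_1=\langle1|Q|e\rangle,\qquad B_2=\langle e|1\rangle-\langle e|WQ\tilde W|1\rangle .$$

At $\beta=0$ these are $G_1$ and $G_2$, and the remainders beyond first order are uniformly $O(|\beta|^2)$. The first-order coefficients are combinations of three integrals and their conjugates:

$$\int d\lambda\,e^{-ig}\,\vartheta\,{\rm Im}(P_0\vartheta),\qquad\int d\lambda\,\vartheta e^{ig}\bar{\mathcal F},\qquad\int d\lambda\,\vartheta e^{ig}(1-\bar{\mathcal F}).$$

All three are bounded. In the first, $\vartheta\,{\rm Im}(P_0\vartheta)$ is a fixed $L^1$ function. Approximating it by smooth functions of compact support shows that the integral tends to zero uniformly in $y$. In the other two, (S3) allows us to replace $\mathcal F$ by a step, with error $O(|t|^{-1/2}\log|t|)$ at large $|t|$. What remains is $O(|t|^{-1/2})$ by van der Corput's lemma. ∎

## III. Line shape: proof of Theorem 1

Set $q=k/k'$ and $\tilde y=y-2\lambda_0t$, so that $e^{-iky}\tau=e^{-iq\tilde y}e^R$. For small real $k\ne0$, $e^R$ decays exponentially in $y$ by Lemma 1. Integrate (S1) by parts twice, and then once more in the term containing $R'^2$. This gives

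$$S(k,t)=k'^3\int dy\,e^{-iq\tilde y}\,e^R\left[B_1B_2+\frac1{iq}\left(2R'B_1B_2-\frac{R'^3}{z_+z_-}\right)\right].\tag{S6}$$

Take $h\in C_c^\infty(\mathbb R\setminus\{0\})$ and $f\in C_c^\infty(\mathbb R)$, with $\hat f(w)=\int dt\,f(t)e^{-iwt}$. Consider

$$I_\epsilon=\int d\kappa\,h(\kappa)\int\frac{dw}{2\pi}\hat f(w)\,\epsilon S(\epsilon\kappa,\epsilon^2w)=\epsilon\int dt\,f(\epsilon^2t)\int d\kappa\,h(\kappa)S(\epsilon\kappa,t).$$

Only times $|t|\le C\epsilon^{-2}$ contribute. Let $k=\epsilon\kappa$, with $\kappa$ in a fixed complex neighborhood of the support of $h$ on which ${\rm Re}\,\kappa^2$ is bounded below by a positive constant. For small $\epsilon$, Lemma 1 gives there

$${\rm Re}R\le C,\qquad|R+D_0k^2|t||\le C\epsilon(1+\epsilon|\tilde y|).$$

For the second bound we used $|\mathcal N(y,t)-\mathcal N(2\lambda_0t,t)|\le C|\tilde y|$.

Write $e^R[\dots]$ in (S6) as $G_1G_2e^{-D_0k^2|t|}+\mathcal E$. Enlarge $r$ so that $r\ge(1+|t|)^{-1/2}$, and note that $\epsilon\le C(1+|t|)^{-1/2}$. By Lemma 2, the four sources of error satisfy:

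- $B_1B_2-G_1G_2=O(\epsilon\,r\,|t|^{-1/2})$;
- $G_1G_2(e^R-e^{-D_0k^2|t|})=O\big(\epsilon(1+\epsilon|\tilde y|)\,r\,|t|^{-1/2}\big)$;
- $R'B_1B_2/q=O(\epsilon\,r\,|t|^{-1/2})$;
- $R'^3/(q\,z_+z_-)=O(\epsilon^3)=O(\epsilon\,r\,|t|^{-1/2})$.

Thus $|\mathcal E|\le C\epsilon(1+\epsilon|\tilde y|)\,r|t|^{-1/2}$. Since $\mathcal E$ is analytic in $\kappa$, Cauchy's estimates give the same bound for its $\kappa$-derivatives. Three integrations by parts in $\kappa$ then yield

$$\left|\int d\kappa\,h\,e^{-i\epsilon\kappa\tilde y/k'}\mathcal E\right|\le\frac{C\epsilon\,r(t)\,|t|^{-1/2}}{(1+\epsilon|\tilde y|)^2}.$$

After integration over $y$ and $t$, the contribution of $\mathcal E$ to $I_\epsilon$ is at most

$$C\int_{|t'|<C}dt'\,|t'|^{-1/2}\,r(t'/\epsilon^2),$$

which tends to zero by dominated convergence.

In the main term the $y$-integral is a Fourier transform, understood as a distribution in $q$. It gives

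$$k'^3e^{-D_0k^2|t|}\int\frac{d\lambda}{2\pi}\,\vartheta(\lambda)\,[1-\vartheta(\lambda+q)]\,e^{-i[2(\lambda-\lambda_0)q+q^2]t}.$$

In frequency, this is a normalized Lorentzian of half-width $D_0k^2$ convolved with

$$\frac{m_0k'^2}{|k|}\;\vartheta\!\left(\lambda_0+\tfrac q2(u-1)\right)\left[1-\vartheta\!\left(\lambda_0+\tfrac q2(u+1)\right)\right],\qquad u=\frac{2m_0\omega}{k^2}.$$

As $q\to0$, the product of fillings converges boundedly, for $u\ne\pm1$, to (7) with $\gamma=0$. In the variable $u$ the Lorentzian has half-width $\gamma$, so it turns each $\Theta$ into $\Theta_\gamma$. This proves (6) for the test functions $h\hat f$.

Finally, $S(k,\omega)\ge0$. Take $h\ge0$ and $\hat f\ge0$, and apply the result to all translates of $f$. Lévy's continuity theorem gives weak convergence of the positive measures $\hat f(w)\,dw\int d\kappa\,h\,\epsilon S$. Since $\hat f$ can be chosen positive on any given interval, (6) follows for continuous test functions of compact support. ∎

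## IV. Analyticity: proof of Theorem 2

Here $\beta$ is real, so $1+V$ is unitary and $V+V^\dagger=-V^\dagger V$. It follows that

$$(1+M)^\dagger(1+M)=1-X^\dagger X,\qquad X=\sqrt{1-\vartheta}\;V\sqrt\vartheta .$$

Therefore

$$|\tau|^2=\det(1-X^\dagger X)\le e^{-\|X\|_2^2}.\tag{S7}$$

This is a finite-entropy analogue of Anderson's bound on the overlap of two Fermi seas [2].

Fix $\delta>0$. Choose $b\in C_c^\infty$ with $0\le b\le\sqrt{1-\vartheta}$ such that

$$\int\frac{d\lambda}{2\pi}\,b^2\vartheta\,|s|\ge(1-\delta)\,\mathcal N(y,t)\quad\text{for all }y,t .$$

This is possible because $\vartheta$ is piecewise continuous and $\mathcal N$ is a norm.

The commutator $[b,P_0]$ is Hilbert-Schmidt. The commutator $[b,P]$ has the same norm, because $b$ commutes with $e^{ig}$. Hence $\|[b,V]\|_2\le2|z_+|\,\|[b,P_0]\|_2$. With $V=-z_+\tilde WD$ we obtain

$$\|X\|_2\ge\|bV\sqrt\vartheta\|_2\ge|z_+|\left(\|Db\sqrt\vartheta\|_2-2\|[b,P_0]\|_2\right).$$

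By (S5), $\|Db\sqrt\vartheta\|_2^2\ge(1-\delta)\mathcal N-C|t|^{1/2}$. Absorbing the terms that grow more slowly than $\mathcal N$, the bound (S7) becomes

$$|\tau(y,t)|\le C_\delta\exp\left[-2(1-2\delta)\sin^2(\beta/2)\,\mathcal N(y,t)\right].$$

There is a $c_1>0$ such that $\mathcal N\ge(1-\delta)|t|\min_\xi\mathcal N(\xi,1)+\delta c_1|y|$. Integrating over $y$ in (S1) gives

$$|S(k,t)|\le Ce^{-(1-3\delta)\Gamma(k)|t|}.$$

Since $\delta$ is arbitrary, the theorem follows. ∎

## V. Form factor sum for the Lieb-Liniger gas

This section and the next are not rigorous. We assume that:

- the thermodynamic limit can be taken under the functional integral introduced below;
- the asymptotic form (S9) holds and continues analytically to complex $\phi$ and $g$;
- the integration contours can be deformed through the saddle point.

Let $\boldsymbol\lambda$ be a Bethe state representing the NESS, and let $\boldsymbol\nu$ be an intermediate state. The counting function is $Z_{\boldsymbol\lambda}(u)=Lu+\sum_l\theta(u-\lambda_l)$. Define

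$$\phi(u)=Z_{\boldsymbol\lambda}(u)-Z_{\boldsymbol\nu}(u)=\sum_l\big[\theta(u-\lambda_l)-\theta(u-\nu_l)\big].$$

Slavnov's form factor [14] splits into a discrete and a smooth part [15],

$$|\langle\boldsymbol\nu|\hat\rho(0)|\boldsymbol\lambda\rangle|^2=\mathcal G\,\prod_j\frac{4\sin^2[\phi(\lambda_j)/2]}{Z_{\boldsymbol\lambda}'(\lambda_j)Z_{\boldsymbol\nu}'(\nu_j)}\left[\det\frac1{\nu_j-\lambda_l}\right]^2.\tag{S8}$$

The smooth part $\mathcal G$ has a finite thermodynamic limit. It depends on $\boldsymbol\nu$ through $\prod_l(u-\nu_l)/(u-\lambda_l)$ at non-real $u$, and it affects only the amplitudes.

*Summation at fixed $\phi$.* In the spirit of [15], we treat $\phi$ as an independent function and impose its definition with a Lagrange multiplier $\chi(u)$. The Jacobian is of order one and is absorbed in $\mathcal G$. Each $\nu_j$ then carries a factor $e^{ig(\nu_j)}$ and each $\lambda_j$ a factor $e^{-ig(\lambda_j)}$, where

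$$g(\lambda)=x\lambda-t\lambda^2-\int du\,\chi(u)\,\theta(u-\lambda).$$

At fixed $\phi$, the $\nu_j$ are any $N$ distinct solutions of the single equation $Z_{\boldsymbol\lambda}(\nu)-\phi(\nu)\in2\pi(\mathbb Z+\frac{N+1}2)$. The Cauchy-Binet formula turns their sum into a determinant. By partial fractions, its entries are divided differences of

$$\sum_\nu\frac{e^{ig(\nu)}}{Z'_{\boldsymbol\nu}(\nu)\,(\nu-\lambda)} .$$

The solutions near $\lambda_j$ lie at $\lambda_j+(2\pi n+\phi)/Z'$ and produce the cotangent in (S2). The others produce the principal value. The sum therefore becomes $\det(1+\vartheta V)$, with the kernel (S2) now taken at general $\phi$ and $g$.

*Large times.* Let $g$ be of order $t>0$, with one stationary point $\lambda_*$, and let $\sigma={\rm sgn}\,g'$. Away from $\lambda_*$,

$$E\simeq\tfrac12e^{ig}\big[\cot(\phi/2)+i\sigma\big].$$

Locally $V$ is then $e^{i\sigma\phi}-1$ times a sine kernel of bandwidth $|g'|$. Szegő's formula gives the leading factor $\exp(i\int\eta g')$, with $\eta$ as in (11).

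The function $\eta$ jumps at two points. A jump $\delta$ at $\lambda_0$ is a Fisher-Hartwig singularity, resolved on the scale $1/t$, and contributes $t^{-\delta^2}$ [17]. A jump at $\lambda_*$ is resolved on the scale $t^{-1/2}$ and contributes $t^{-\delta^2/2}$ [11,16]. As usual for such determinants, one sums over integer shifts of $\eta$ between the singular points. With $\eta_n=\eta+n[\Theta(\lambda-\lambda_0)-\Theta(\lambda-\lambda_*)]$,

$$\det(1+\vartheta V)\simeq\sum_{n\in\mathbb Z}C_n\,t^{-(\delta_0+n)^2-(\delta_*-n)^2/2}\;e^{i\int d\lambda\,\eta_ng'}.\tag{S9}$$

The edges are the terms $n=\pm1$. Terms with $|n|\geq2$ describe several pairs, and they carry extra powers of $\phi$ at small $k$.

*Saddle point.* It remains to integrate over $x$, $\chi$ and $\phi$ with the weight $e^{i\mathcal A}$, where

$$\mathcal A=-t\int d\lambda\,2\lambda\,\eta_\pm+x\left(\int d\lambda\,\eta_\pm-k\right)+\int du\,\chi(u)\left(\int d\lambda\,K(u-\lambda)\eta_\pm-\phi(u)\right).$$

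At fixed $g$ we have $\partial_{\lambda_*}\mathcal A=-(\delta_*\mp1)g'(\lambda_*)$. The condition $g'(\lambda_*)=0$ is thus itself a saddle-point equation. We may therefore promote $\lambda_*$ to an integration variable, at the cost of a factor $t^{1/2}$.

The action is then linear in $x$ and $\chi$. Varying them gives the first two equations in (12), and on their solution $\mathcal A=-\Omega_\pm t$. Varying $\phi$ and $\lambda_*$ only fixes $x$ and $\chi$, which are both proportional to $t$.

The block of the Hessian belonging to $(x,\chi)$ vanishes. Its determinant is therefore, up to a sign, the squared Jacobian of the constraints, which does not depend on $t$. The total power of $t$ is

$$\tfrac12-(1\pm\delta_0)^2-\tfrac12(1\mp\delta_*)^2=\mu_\pm-1,$$

which is (13).

## VI. Small momentum expansion

Write $\eta_\pm=\vartheta\phi/2\pi+\zeta$. The term linear in $\phi$ generates the dressing (4), so (12) is equivalent to

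$$\phi(\lambda)=\int d\lambda'\,K^{\rm dr}(\lambda,\lambda')\,\zeta(\lambda'),\qquad k=\int d\lambda\,k'\zeta,\qquad\Omega_\pm=\int d\lambda\,k'v\,\zeta .$$

Expanding the logarithm in (11) gives

$$\zeta=\pm\big[\Theta(\lambda-\lambda_0)-\Theta(\lambda-\lambda_*)\big]+\frac{i\sigma}{4\pi}\,\vartheta(1-\vartheta)\,\phi^2+O(\phi^3).$$

To leading order, $\lambda_*-\lambda_0=\pm k/k_0'$ and $\phi=kK^{\rm dr}(\lambda,\lambda_0)/k_0'$.

Since $v(\lambda_0)=0$, the first term of $\zeta$ contributes $\pm k^2/2m_0$ to $\Omega_\pm$. Outside an interval of length $O(k)$ we have $\sigma v=-|v|$, so the second term contributes $-iD_0k^2$, with $D_0$ as in (5). From (14),

$$\delta_0=\frac{\Delta\vartheta\,\phi(\lambda_0)}{2\pi}+O(k^2),\qquad\delta_*=O(k^2).$$

This gives (15).

As $\phi\to0$, the amplitudes of the terms $n=\pm1$ reduce to those of a single particle-hole pair, whose squared form factor is $k_0'^2$ [1]. For a single pair with $\phi=0$, the two edge terms are the entire leading contribution at fixed $k^2t$, so corrections in $1/(k^2t)$ carry additional powers of $\phi$. Inserting (15) then gives (8), and hence the line shape (7), for the Lieb-Liniger gas at any $c>0$.
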